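\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Sharp Escobar--Yamabe asymptotics]{Sharp Delaunay Asymptotics and Complete Expansions for the Singular Escobar--Yamabe Equation}
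\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For a smooth metric in any dimension $n\geq3$, a solution of the
Escobar--Yamabe equation with critical growth at a nonremovable
isolated boundary singularity is known to approach a Delaunay solution
at some positive power rate. We prove that the relative error is
$O(|x|)$ and identify the first-order term up to a relative error
$O(|x|^2)$. Both exponents are optimal. We also obtain an expansion to
all orders, which determines the solution and whose free coefficients
can be prescribed to any finite order. The main step is a description
of the whole Floquet spectrum of the linearized problem. Apart from
one neutral pair, the exponents are real and simple in each angular
degree, and they interlace with the Dirichlet and Neumann exponents of
the hemisphere.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
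\tableofcontents

\section{Introduction}\label{sec:intro}

Let $g$ be a smooth metric on a manifold with boundary of dimension
$n\geq3$, and put $\alpha=(n-2)/2$. We work in Fermi coordinates
$x=(\overline x,x_n)$ around a boundary point $p$, on a half-ball
$B_\rho^+=\{|x|<\rho,\ x_n\geq0\}$. Our subject is the behavior at $0$
of positive solutions $U\in C^\infty(B_\rho^+\setminus\{0\})$ of
\begin{equation}\label{eq:main}
 \begin{cases}
 -\Delta_gU+\dfrac{n-2}{4(n-1)}R_gU=0 & \text{for }x_n>0,\\[4pt]
 \partial_{\nu_g}U+\alpha h_gU=\alpha U^{n/(n-2)}
   & \text{for }x_n=0,\ x\neq0 .
 \end{cases}
\end{equation}
The normal $\nu_g$ points outward, and $h_g$ is the normalized trace
of the second fundamental form $\II$. We say that $U$ has a
\emph{critical singularity} if $U=O(|x|^{-\alpha})$ and $U$ does not
extend to a positive smooth solution across $0$.

For the Yamabe equation without boundary, convergence to a Fowler
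solution is due to Caffarelli, Gidas and Spruck~\cite{CGS} for the flat
metric. For curved metrics see Marques~\cite{Marques} and Han, Jiang,
Wang, Xiong and Zhang~\cite{HJWXZ}. In the flat case, Korevaar, Mazzeo,
Pacard and Schoen~\cite{KMPS} found the first-order term, and Han, Li
and Li~\cite{HLL} found expansions of every order. Solutions with
prescribed expansions were constructed by Han and Li~\cite{HanLi} and
by Han, Hung and Wu~\cite{HHW}. These refinements use the fact that the
linearization at a Fowler solution splits into ordinary differential
equations. For~\eqref{eq:main} there is no such splitting, because each
angular degree leaves a partial differential equation in two variables.

The global singular solutions of the flat boundary problem are
cylindrically symmetric by Caffarelli, Jin, Sire and Xiong~\cite{CJSX}.
They were classified by Jin, Liao and Xiong~\cite{JLX} and by
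Bogo~\cite{PartI}. With $x=r\theta$ and $t=-\log r$, they are
\[
 U_{\eps,\tau}(r\theta)=b_nr^{-\alpha}v_\eps(t+\tau,\theta),
 \qquad 0<\eps\leq1,\quad\tau\in\R,
\]
where $b_n$ is a normalizing constant. For $\eps<1$ the Delaunay
solution $v_\eps$ is periodic in $t$, and we write $T$ for its least
period. The cylindrical solution $v_1$ does not depend on $t$. For it
we fix any $T>0$, and all periodic coefficients in the results below
are then independent of $t$.

Bogo~\cite[Theorem~D]{Bogo} proved that two-sided critical bounds on
the trace of $U$ imply
\begin{equation}\label{eq:known}
 U=\bigl(1+O(|x|^\delta)\bigr)U_{\eps,\tau}
 \qquad\text{for some }\delta>0 .
\end{equation}
We call $U_*=U_{\eps,\tau}$ the \emph{model} of $U$. The flat case
of~\eqref{eq:known} is in~\cite{JLX}. Liao~\cite{LiaoI}, extending work
of Liao and Ma~\cite{LiaoMa}, proved~\eqref{eq:known} for every
critical singularity. He also proved that every nonremovable
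singularity is critical if $n\leq17$ or if $p$ is not umbilic, and that
the range $n\leq17$ is sharp~\cite{LiaoII}. In all these statements
$\delta$ is unspecified. We determine the optimal exponent and the
terms that follow it.

\subsection*{Main results}

Write $\theta=(\sin\beta\,\vartheta,\cos\beta)$ with
$\vartheta\in\Sph^{n-2}$ and $0\leq\beta\leq\pi/2$. Fix a spherical
harmonic $S$ of degree $\ell$ on $\Sph^{n-2}$. A complex number $s$ is
a \emph{Floquet exponent of degree $\ell$} if the flat equation,
linearized at $v_\eps$, has a nonzero solution
\begin{equation}\label{eq:floquet}
 e^{-st}\sum_{j=0}^dt^j\varphi_j(t,\beta)S(\vartheta)
\end{equation}
with $T$-periodic $\varphi_j$. Its \emph{multiplicity} is the dimension
of the space of these solutions, over all $d\geq0$. Exponents are
counted modulo $2\pi i/T$.

\begin{introtheorem}\label{thm:floquet}
Let $n\geq3$ and $0<\eps\leq1$. Counted with multiplicity, the Floquet
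exponents of degree $\ell$ are $\pm\sigma_{\ell,k}$, $k\geq0$, where
\begin{enumerate}
\item $\alpha+\ell+2k-1<\sigma_{\ell,k}<\alpha+\ell+2k$ for $k\geq1$;
\item $\sigma_{1,0}=1$, and
 $\sigma_{\ell-1,0}+1<\sigma_{\ell,0}<\alpha+\ell$ for $\ell\geq2$;
\item $\sigma_{0,0}=0$ if $\eps<1$, and $\sigma_{0,0}$ is purely
 imaginary if $\eps=1$.
\end{enumerate}
In particular $\sigma_{\ell,k}$ is real and simple for
$(\ell,k)\neq(0,0)$. Moreover, $\sigma_{\ell,k}>2$ unless $(\ell,k)$ is
$(0,0)$ or $(1,0)$.
\end{introtheorem}

\noindent\emph{Idea of the proof.}
The coefficient $V$ of the linearized boundary condition satisfies
$|V'|<V$. We test the equation for a weighted trace $u$ with $u/2-u'$.
The term containing $V$ is positive, whereas an inequality for the
Gamma function makes the Dirichlet-to-Neumann term nonpositive on
infinitely many vertical strips. No exponent can cross these strips
when $V$ is deformed to $0$. Each gap between two of them therefore
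contains one exponent, which has to be real. The numbers
$\sigma_{\ell,0}$ are located by comparing positive integral operators.
See Section~\ref{sec:floquet}.

\medskip
Let $\Sigma=\{\sigma_{\ell,k}:(\ell,k)\neq(0,0)\}$, and let $\Lambda$
be the set of nonempty finite sums of elements of $\Sigma$. Both sets
meet bounded intervals in finite sets, and
$\Lambda\cap(0,2]=\{1,2\}$. Put $v=v_\eps(\cdot+\tau,\cdot)$. For real
$\mu>0$, let $\cK_\mu$ be the space of $T$-periodic $\varphi$ for which
$e^{-\mu t}\varphi$ solves the linearized equation at $v$. It has
finite dimension and is nonzero exactly when $\mu\in\Sigma$.

The \emph{transform} of a function $U$ is
$w(t,\theta)=b_n^{-1}r^\alpha U(r\theta)$. We write
$y=\cO(e^{-\delta t})$ if $y$ and each of its derivatives are
$O(e^{-\delta t})$ as $t\to\infty$, up to the boundary. A \emph{term of
order $\mu$} is a function $e^{-\mu t}\sum_{j\leq d}t^j\varphi_j$ with
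smooth $T$-periodic $\varphi_j(t,\theta)$. A \emph{formal solution} is
a series $\sum_{\mu\in\Lambda}y_\mu$, with $y_\mu$ a term of order
$\mu$, such that $v+\sum y_\mu$ solves the transformed equation order
by order. We shall see that the terms are found recursively, and that
the freedom at each step is exactly the addition of an element of
$e^{-\mu t}\cK_\mu$.

\begin{introtheorem}\label{thm:expansion}
Let $n\geq3$, let $g$ be smooth, and fix a model $U_{\eps,\tau}$.
\begin{enumerate}
\item If a solution $U$ of~\eqref{eq:main} has a critical singularity
with this model, there is a unique formal solution such that
\[
 w=v+\sum_{\mu\leq M}y_\mu+\cO(e^{-Mt})\qquad\text{for every }M>0 .
\]
\item The formal solution determines $U$. More precisely, two distinct
solutions on $B_\rho^+\setminus\{0\}$ as in \textup{(i)} satisfy
$w_1-w_2=e^{-\sigma t}\varphi+\cO(e^{-\sigma't})$ for some
$\sigma\in\Sigma$, $\sigma'>\sigma$ and $0\neq\varphi\in\cK_\sigma$.
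\item Given a formal solution and $M>0$, there is a solution as in
\textup{(i)}, on some smaller half-ball, whose terms of order at most
$M$ are the given ones.
\end{enumerate}
\end{introtheorem}

\noindent\emph{Idea of the proof.}
Theorem~\ref{thm:floquet} gives the poles of the resolvent on a period
cell. Shifting a contour past them yields (i), and a contraction
argument yields (iii). Part (ii) is a unique continuation statement for
a Robin coefficient of size $|x|^{-1}$. See
Sections~\ref{subsec:expansion} and~\ref{subsec:uc}.

\medskip
We now describe the first-order term. For $a=(\overline a,0)$, the
conformally deformed model is
\[
 U_{*,a}(x)=D_a^{-\alpha}\,U_*\Bigl(\frac{x-|x|^2a}{D_a}\Bigr),
 \qquad D_a=1-2a\cdot x+|a|^2|x|^2 .
\]
Write $\II(p)=h_g(p)\,\mathrm{Id}+\Pi$ with $\Pi$ trace free, and set
\[
 Z=\alpha x_nU_*+\tfrac12x_n^2\,\partial_nU_* .
\]
Let $W_\Pi$ be the solution of
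\begin{equation}\label{eq:W}
 \begin{cases}
 \Delta W=-2x_n\sum_{i,j<n}\Pi_{ij}\partial_{ij}U_* & \text{for }x_n>0,\\
 -\partial_nW=\frac n2U_*^{2/(n-2)}W & \text{for }x_n=0,\ x\neq0,
 \end{cases}
\end{equation}
whose transform is $e^{-t}\varphi(t,\beta)\Pi(\vartheta,\vartheta)$
with $\varphi$ $T$-periodic. We prove below that it exists and is
unique.

\begin{introtheorem}\label{thm:sharp}
Let $n\geq3$, let $g$ be smooth, and let $U$ be a solution
of~\eqref{eq:main} with a critical singularity and model $U_*$. There
is a unique $a=(\overline a,0)$ such that, for every $j\geq0$ and all
small $|x|$,
\begin{align}
 |x|^{\alpha+j}\bigl|D^j(U-U_*)\bigr|&\leq C_j|x|,\label{eq:rate1}\\
 |x|^{\alpha+j}\bigl|D^j\bigl(U-U_{*,a}-h_g(p)Z-W_\Pi\bigr)\bigr|
 &\leq C_j|x|^2.\label{eq:rate2}
\end{align}
In particular $U=(1+O(|x|))U_*$. Furthermore:
\begin{enumerate}
\item If $\II(p)=0$, then $U=(1+O(|x|^2))U_{*,a}$. If $\II(p)\neq0$,
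then $U=(1+o(|x|))U_{*,a'}$ fails for every $a'$.
\item For every metric and every model, all values of $a$ occur, and
the exponent in~\eqref{eq:rate1} cannot be raised. There are metrics
with $\II(p)=0$ for which the exponent in~\eqref{eq:rate2} cannot be
raised.
\item If $g$ is Euclidean in the Fermi chart, then
$U=(1+O(|x|^{\sigma_*}))U_{*,a}$ with
$\sigma_*=\min\{\sigma_{0,1},\sigma_{2,0}\}>2$. This exponent is
optimal.
\end{enumerate}
\end{introtheorem}

By~\cite{LiaoI}, Theorems~\ref{thm:expansion} and~\ref{thm:sharp} apply
to every nonremovable singularity when $n\leq17$ or $\Pi\neq0$.

\medskip
\noindent\emph{Idea of the proof.}
The first-order error of the metric has degrees $0$ and $2$ in
$\vartheta$, while the exponent $1$ occurs only in degree $1$. The
number $2$ is not an exponent at all. Hence no logarithm appears in the
first two terms. See Section~\ref{subsec:first-order}.

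\subsection*{Structure of the paper}

Section~\ref{sec:prelim} states the results that we quote and computes
the Dirichlet-to-Neumann symbol. Theorem~\ref{thm:floquet} is proved in
Section~\ref{sec:floquet}, and Theorems~\ref{thm:expansion}
and~\ref{thm:sharp} in Section~\ref{sec:asymptotics}.

\subsection*{Relation to earlier and concurrent work}

Bogo~\cite[Theorems~B and~C]{Bogo} classified the Jacobi fields of
polynomial growth, which gives Theorem~\ref{thm:floquet} on the
imaginary axis. Jin, Liao and Xiong~\cite[Theorem~1.3]{JLX} allow
growth $e^{\eta|t|}$ with $\eta<\min\{1,n/4\}$. They also show, for
coefficients with $0\leq V\leq n/2$ and $|V'|\leq V$ that need not be
periodic, that the cylindrically symmetric solutions in an
exponentially weighted class form a plane. This overlaps with our count
of the two central exponents of degree $0$. For constant coefficients,
the exponents of fractional Hardy operators were studied by Ao, Chan,
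DelaTorre, Fontelos, Gonz\'alez and Wei~\cite{Ao}.

The deformations $U_{*,a}$ are those of~\cite[Section~5.2]{Bogo},
modeled on~\cite{KMPS}. That section gives one example of a first-order
obstruction and leaves open the expansion when $\II(p)=0$.
Theorem~\ref{thm:sharp}(i) settles both points for all metrics.

Our multiplier is the one in Popov's stability criterion~\cite{Popov}.
On the line $\re s=(n-1)/2$ in degree $0$, the resulting identity is a
version of the monotonicity formula of Frank, Lenzmann and
Silvestre~\cite{FLS}. The weighted linear theory follows
\cite{Kuchment,MPU}, the scheme of the expansion follows
\cite{HLL,HanLi}, and the two steps of the unique continuation argument
follow Regbaoui~\cite{Regbaoui}. We do not claim that the formal series
converge.

\section{Preliminaries}\label{sec:prelim}

\subsection{The flat family}\label{subsec:flat}

Let $\cC=\R\times\Sph^{n-1}_+$ and
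$\cC_T=(\R/T\Z)\times\Sph^{n-1}_+$. The outward conormal derivative on
the boundary $\beta=\pi/2$ is $\partial_\nu=\partial_\beta$, and a
tilde denotes the trace. Set
\[
 \cA=-\partial_t^2-\Delta_{\Sph^{n-1}_+}+\alpha^2,\qquad
 c=\frac{2\Gamma(n/4)^2}{\Gamma((n-2)/4)^2},\qquad
 b_n=(c/\alpha)^\alpha,
\]
and $f(z)=cz^{n/(n-2)}$. The function $v$ is positive, smooth and
independent of $\vartheta$. It solves $\cA v=0$ with
$\partial_\nu v=f(\tilde v)$. The linearized operator is
\[
 \cL y=(\cA y,\ \partial_\nu y-V\tilde y),\qquad V(t)=f'(\tilde v(t)),
\]
and the solutions of $\cL y=0$ are the \emph{Jacobi fields}. We quote
three facts.

First, $(\tilde v'/\tilde v)^2+c^2\tilde v^{2/\alpha}\leq\alpha^2$ by
\cite[Proposition~A.2]{PartI} or \cite[Section~2.2]{JLX}. Since
$V=\frac{n}{2\alpha}c\,\tilde v^{1/\alpha}$, this gives
\begin{equation}\label{eq:V}
 0<V\leq\frac n2,\qquad |V'|<V,\qquad |\tilde v'|<\alpha\tilde v .
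\end{equation}

Second, there are two independent Jacobi fields of degree $0$ with the
following form \cite[Sections~3.1 and~4.2]{Bogo}. For $\eps<1$ they are
$\partial_tv_\eps$ and
$\partial_\eps v_\eps=E-T^{-1}(\partial_\eps T)\,t\,\partial_tv_\eps$,
where $E$ is $T$-periodic. For $\eps=1$ they are
$e^{\pm i\xi_*t}A(\beta)$ with $\xi_*>0$.

Third, $U_{*,a}$ solves the flat problem near $0$
\cite[Section~5.2]{Bogo}. By Taylor's formula,
$U_{*,a}-U_*-J_a$ has transform $\cO(e^{-2t})$, where
\[
 J_a=2\alpha(a\cdot x)U_*+\bigl(2(a\cdot x)x-|x|^2a\bigr)\cdot\nabla U_* .
\]
The transform of $J_a$ is a Jacobi field
$e^{-t}\varphi(t,\beta)(\overline a\cdot\vartheta)$ with $\varphi$
periodic, and
\begin{equation}\label{eq:degree-one}
 \varphi(t,\pi/2)=\alpha\tilde v-\tilde v'>0 .
\end{equation}

\subsection{The geometric equation on the cylinder}

In Fermi coordinates $g^{in}=\delta_{in}$ and $\nu_g=-\partial_n$. By
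\cite[Section~A.1]{Bogo},
\begin{equation}\label{eq:laplacian}
 \Delta_g-\Delta=2x_n\sum_{i,j<n}\II_{ij}(p)\partial_{ij}
 -(n-1)h_g(p)\partial_n+O(|x|^2)D^2+O(|x|)D .
\end{equation}
The transform of~\eqref{eq:main} is
\begin{equation}\label{eq:cylinder}
 \cA w=\cP w,\qquad
 \partial_\nu w=f(\tilde w)-\alpha e^{-t}h_g(e^{-t}\vartheta)\tilde w,
\end{equation}
where $\cP w$ is the transform of
$|x|^2(\Delta_g-\Delta-\frac{n-2}{4(n-1)}R_g)U$. Taylor's formula for
$g$ shows that, for every $N\geq0$,
\begin{equation}\label{eq:P}
 \cP=\sum_{j=1}^Ne^{-jt}\cP_j+\cP_N'.
\end{equation}
Here the operators have order at most two, the coefficients of $\cP_j$
are smooth and independent of $t$, and those of $\cP_N'$ are
$\cO(e^{-(N+1)t})$.

\begin{proposition}[\cite{Bogo,LiaoI}]\label{prop:start}
If $U$ has a critical singularity, then it has a unique model, and
$w-v=\cO(e^{-\delta_0t})$ for some $\delta_0\in(0,1)$.
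\end{proposition}

\begin{proof}
By \cite[Theorem~1.2]{LiaoI}, $|x|^\alpha U$ lies between two positive
constants near $0$. Under this condition, \cite[Theorem~D]{Bogo} gives
a unique model with $|w-v|\leq Ce^{-\delta t}$, and
\cite[Section~2.4]{Bogo} bounds every derivative of $w$. Interpolation
between the $C^0$ and $C^{2k}$ norms on unit intervals gives the rate
$\delta/2$ in $C^k$ for every $k$.
\end{proof}

Liao's theorem is used only here. It is not needed if the trace is
assumed to satisfy the two-sided bounds of~\cite{Bogo}.

\subsection{The Dirichlet-to-Neumann symbol}

Fix a degree $\ell$ and put $m=\alpha+\ell\geq1/2$. A function
$e^{-st}y(\beta)S(\vartheta)$ that is smooth at $\beta=0$ is
annihilated by $\cA$ exactly when $y$ is a multiple of
\[
 \sin^\ell\beta\;{}_2F_1\Bigl(\frac{m+s}2,\frac{m-s}2;m+\frac12;
 \sin^2\beta\Bigr).
\]
By the connection formula at $\sin^2\beta=1$, the pair
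$(y(\pi/2),y'(\pi/2))$ is a nonzero multiple of
\[
 \left(\frac1{\Gamma(\frac{m+1+s}2)\Gamma(\frac{m+1-s}2)},\
 \frac2{\Gamma(\frac{m+s}2)\Gamma(\frac{m-s}2)}\right).
\]
Put $Q(z)=\Gamma(z+\frac12)/\Gamma(z)$. The quotient
$y'(\pi/2)/y(\pi/2)$ is the well-known symbol (see~\cite{DG})
\begin{equation}\label{eq:symbol}
 \begin{aligned}
 \Theta_m(s)&=2\,Q\Bigl(\frac{m+s}2\Bigr)Q\Bigl(\frac{m-s}2\Bigr)\\
 &=-2\,Q\Bigl(\frac{s+m}2\Bigr)Q\Bigl(\frac{s-m+1}2\Bigr)
   \tan\frac{\pi(s-m)}2 .
 \end{aligned}
\end{equation}
The second line follows from the reflection formula. The zeros
$\pm(m+2k)$ are the Neumann exponents, and the poles $\pm(m+2k+1)$ are
the Dirichlet exponents.

We have $Q(z)Q(z+\frac12)=z$, and $Q$ is increasing on $(0,\infty)$.
The product formula
$|\Gamma(x)/\Gamma(x+iy)|^2=\prod_{j\geq0}(1+y^2/(x+j)^2)$ then gives
\begin{equation}\label{eq:Q}
 |Q(x+iy)|\geq Q(x)\quad(x>0),\qquad
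 Q(x)^2>x-\tfrac12\quad(x>\tfrac12).
\end{equation}

\section{The Floquet exponents}\label{sec:floquet}

We first exclude exponents from a sequence of strips. We then count the
exponents between the strips and identify the central ones.

\subsection{Strips without exponents}

The following inequality is the key point.

\begin{lemma}\label{lem:sign}
Let $m\geq1/2$ and $s=m+\gamma+i\xi$, where $\gamma\geq1/2$ and
$\gamma\in[2k,2k+1]$ for an integer $k\geq0$. If $s$ is not a pole of
$\Theta_m$, then
\[
 \re\bigl[(\tfrac12-i\xi)\Theta_m(s)\bigr]\leq0 .
\]
\end{lemma}

\begin{proof}
For $\xi=0$ this is clear from~\eqref{eq:symbol}. By conjugation we may
assume $\xi>0$. For $x>0$ let
\[
 \omega(x)=\im\log Q(x+i\xi/2)
 =\int_0^{1/2}\sum_{j\geq0}\frac{\xi/2}{(x+\eta+j)^2+\xi^2/4}\dd\eta,
\]
where we used the series for $\Gamma'/\Gamma$. The function $\omega$ is
positive and decreasing. The identity $Q(z)Q(z+\frac12)=z$ gives
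$\omega(\frac14)+\omega(\frac34)=\arctan2\xi$, so
$2\omega(\frac34)<\arctan2\xi$.

In the second line of~\eqref{eq:symbol}, $Q$ is evaluated at two points
with imaginary part $\xi/2$ and real parts $m+\gamma/2$ and
$(\gamma+1)/2$. Both real parts are at least $3/4$. Hence the product
of these two factors and $\frac12-i\xi$ has argument in
$(-\arctan2\xi,0)\subset(-\pi/2,0)$. Since $\sin\pi\gamma\geq0$, the
number
\[
 \tan\frac{\pi(\gamma+i\xi)}2
 =\frac{\sin\pi\gamma+i\sinh\pi\xi}{\cos\pi\gamma+\cosh\pi\xi}
\]
has argument in $(0,\pi/2]$. Thus $-(\frac12-i\xi)\Theta_m(s)$ has
argument in $(-\pi/2,\pi/2)$.
\end{proof}

For $0\leq\lambda\leq1$, define
$M_\lambda(s):H^1(\cC_T)\to H^1(\cC_T)^*$ by the bilinear form
\[
 \begin{aligned}
 \langle M_\lambda(s)\varphi,\psi\rangle
 ={}&\int_{\cC_T}\bigl((\varphi_t-s\varphi)(\psi_t+s\psi)
 +\nabla_\theta\varphi\cdot\nabla_\theta\psi+\alpha^2\varphi\psi\bigr)\\
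 &-\lambda\int_{\partial\cC_T}V\tilde\varphi\tilde\psi .
 \end{aligned}
\]
Its kernel consists of the smooth periodic $\varphi$ for which
$e^{-st}\varphi$ solves the linearized equation with $\lambda V$ in
place of $V$. The operator is a compact perturbation of an isomorphism
and is polynomial in $s$. It is block diagonal with respect to an
orthonormal basis of real spherical harmonics in $\vartheta$.

We restrict $M_\lambda(s)$ to the functions
$\varphi(t,\beta)S(\vartheta)$ with $S$ fixed of degree $\ell$. The
values of $s$ where the restriction is not invertible are the
\emph{exponents of $\lambda V$ of degree $\ell$}. Jordan chains
correspond to solutions of the form~\eqref{eq:floquet}, so algebraic
multiplicity is the multiplicity defined in the introduction. The set
of exponents is invariant under $s\mapsto s+2\pi i/T$ and
$s\mapsto\bar s$. It is also invariant under $s\mapsto-s$, because
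$M_\lambda(-s)$ is the transpose of $M_\lambda(s)$. These symmetries
preserve multiplicities.

\begin{proposition}\label{prop:free}
Let $0<\lambda\leq1$.
\begin{enumerate}
\item There is no exponent $s$ of $\lambda V$ of degree $\ell$ with
$\re s-m\geq1/2$ and $\re s-m\in[2k,2k+1]$ for some integer $k\geq0$.
\item If $n=3$, there is no exponent of $\lambda V$ of degree $0$ with
$\re s=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi=e^{-st}\varphi(t,\beta)S(\vartheta)$ be a nonzero solution.
Put $\sigma=\re s$ and $u(t)=e^{(\sigma-s)t}\varphi(t,\pi/2)$. Expand
\[
 u=\sum_\xi u_\xi e^{-i\xi t},\qquad
 \lambda Vu=\sum_\xi g_\xi e^{-i\xi t},\qquad
 \xi\in\im s+\frac{2\pi}T\Z .
\]
Each Fourier mode of $\Phi$ is annihilated by $\cA$ and has Cauchy data
$(u_\xi,g_\xi)$ at $\beta=\pi/2$. Thus
$g_\xi=\Theta_m(\sigma+i\xi)u_\xi$, unless $\sigma+i\xi$ is a pole, in
which case $u_\xi=0$. Also $u\not\equiv0$, since otherwise all Cauchy
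data would vanish.

The function $|u|^2$ is $T$-periodic. Integration by parts and
Parseval's identity give
\[
 \begin{aligned}
 \frac\lambda{2T}\int_0^T(V+V')|u|^2\dd t
 &=\frac1T\re\int_0^T\lambda Vu\,\overline{\bigl(\tfrac12u-u'\bigr)}\dd t\\
 &=\sum_{u_\xi\neq0}\re\bigl[(\tfrac12-i\xi)\Theta_m(\sigma+i\xi)\bigr]
 |u_\xi|^2 .
 \end{aligned}
\]
The left side is positive by~\eqref{eq:V}. In case (i) the right side
is nonpositive by Lemma~\ref{lem:sign}, a contradiction.

In case (ii), $m=1/2$ and the tangent in~\eqref{eq:symbol} has modulus
one. By~\eqref{eq:Q},
\[
 |\Theta_{1/2}(2+i\xi)|=2\bigl|Q(\tfrac54+\tfrac{i\xi}2)\bigr|^2>\tfrac32 .
\]
Hence $\|\lambda Vu\|_{L^2(0,T)}>\frac32\|u\|_{L^2(0,T)}$, which
contradicts $V\leq3/2$.
\end{proof}

\subsection{Counting the exponents}

We use the following form of the theorem of Gohberg and
Sigal~\cite{GS}. Suppose that a holomorphic family of Fredholm
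operators depends continuously on a parameter and stays invertible on
the boundary of a rectangle. Then the number of characteristic values
inside, counted with algebraic multiplicity, is finite and constant.

\begin{proposition}\label{prop:count}
Modulo $2\pi i/T$, the exponents of $V$ of degree $\ell$ consist of two
exponents with $|\re s|<m+1$, counted with multiplicity, and simple real
exponents $\pm\sigma_{\ell,k}$ with
$m+2k-1<\sigma_{\ell,k}<m+2k$, $k\geq1$. Moreover, $\sigma_{0,1}>2$.
\end{proposition}

\begin{proof}
For $\lambda=0$ the operator is diagonal in the basis of Fourier modes
times Neumann eigenfunctions of the hemisphere. Its entries are
multiples of $(m+2k)^2-(s+2\pi ij/T)^2$, with $j\in\Z$. The exponents
are thus $\pm(m+2k)$, $k\geq0$, and they are simple. Together with
Proposition~\ref{prop:free}, this shows that the lines
$\re s=\pm(m+2k+1)$ carry no exponent for any $\lambda\in[0,1]$.

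In particular the exponents are isolated. Near a given $\lambda$,
choose a rectangle of height $2\pi/T$ whose vertical sides lie on two
consecutive such lines and whose horizontal sides avoid the exponents.
The theorem of Gohberg and Sigal shows that the number of exponents
between the two lines, modulo $2\pi i/T$, is locally constant in
$\lambda$. It is therefore $2$ for $|\re s|<m+1$, and $1$ for
$m+2k-1<\re s<m+2k+1$ with $k\geq1$.

Let $s(\lambda)$ be the exponent in the latter strip. The number
$e^{-Ts(\lambda)}$ is continuous in $\lambda$, by the same theorem. It
is real, because $\overline{s(\lambda)}$ is an exponent in the same
strip. It never vanishes, and it is positive at $\lambda=0$. Hence it
is positive at $\lambda=1$, and $s(1)$ can be taken real.
Proposition~\ref{prop:free}(i) then gives $s(1)<m+2k$.

For $n\geq4$ we have $\sigma_{0,1}>\alpha+1\geq2$. For $n=3$, $\ell=0$
and $k=1$, the function $\re s(\lambda)$ starts at $5/2$ and never
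equals $2$, by Proposition~\ref{prop:free}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floquet}]
It remains to identify the two exponents with $|\re s|<m+1$. In degree
$0$ they are given by the two fields of Section~\ref{subsec:flat}. In
degree $1$ the field $J_a$ gives $s=1$, and $s=-1$ follows by symmetry.

For higher degrees, put $\kappa(\eta)=(1-e^{-2\eta})^{-1/2}$. Euler's
Beta integral gives
$1/Q(z/2)=\frac2{\sqrt\pi}\int_0^\infty e^{-z\eta}\kappa(\eta)\dd\eta$
for $\re z>0$. By the first line of~\eqref{eq:symbol}, for
$|\re s|<m$,
\[
 \begin{gathered}
 \frac1{\Theta_m(s)}=\int_\R G_m(t)e^{st}\dd t,\\
 G_m(t)=\frac2\pi\int_0^\infty e^{-m(|t|+2\eta)}
 \kappa(\eta)\kappa(\eta+|t|)\dd\eta .
 \end{gathered}
\]
In particular,
\begin{equation}\label{eq:kernel}
 0<G_{m+1}(t)<e^{-|t|}G_m(t)\qquad(t\neq0).
\end{equation}
For $0<\sigma<m$, define an operator on continuous $T$-periodic
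functions by
\[
 K_{m,\sigma}u(t)=\int_\R G_m(t')e^{\sigma t'}(Vu)(t-t')\dd t' .
\]
It is compact and positive, and it is continuous in $\sigma$ in the
operator norm. Comparing Fourier coefficients, we see that
$K_{m,\sigma}u$ is the trace of the periodic $\varphi$ for which
$e^{-\sigma t}\varphi S$ is annihilated by $\cA$ and has Neumann data
$e^{-\sigma t}VuS$. Thus $\sigma$ is an exponent of degree $\ell$ if
and only if $K_{m,\sigma}$ has a nonzero fixed point.

We show by induction that for every $\ell\geq1$ there is
$\sigma_{\ell,0}\in(0,m)$ for which this fixed point can be taken
positive. For $\ell=1$ this is~\eqref{eq:degree-one}, with
$\sigma_{1,0}=1$. Suppose $K_{m,\sigma_{\ell,0}}u=u>0$.
By~\eqref{eq:kernel}, $K_{m+1,\sigma_{\ell,0}+1}u<u$ everywhere, so
this operator has spectral radius less than $1$. On the other hand,
\[
 K_{m+1,\sigma}1\geq\frac{\min V}{\Theta_{m+1}(\sigma)}\longrightarrow\infty
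 \qquad\text{as }\sigma\uparrow m+1 .
\]
The spectral radius is continuous on compact operators. It therefore
equals $1$ at some $\sigma_{\ell+1,0}\in(\sigma_{\ell,0}+1,m+1)$. The
Krein--Rutman theorem gives a nonnegative fixed point there, which is
positive because $G_{m+1}>0$. This completes the induction.

The numbers $\pm\sigma_{\ell,0}$ exhaust the count in
Proposition~\ref{prop:count}, so they are simple. Finally,
$\sigma_{\ell,0}>\ell\geq2$ for $\ell\geq2$, and
$\sigma_{\ell,k}>\alpha+2$ for $k\geq1$ and $(\ell,k)\neq(0,1)$. The
remaining inequality $\sigma_{0,1}>2$ is in
Proposition~\ref{prop:count}.
\end{proof}

When $\eps=1$, translations in $t$ act on the real line of solutions
$\varphi$ attached to $\sigma_{\ell,k}\in\Sigma$ and $S$. A continuous
action of a circle on a real line is trivial, so $\cK_\mu$ consists of
functions independent of $t$. The constructions of the next section
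then produce only coefficients independent of $t$.

\section{Expansions at an isolated boundary singularity}
\label{sec:asymptotics}

\subsection{The linearized equation in weighted spaces}

For an integer $k\geq2$, consider
\[
 \cL(s)=e^{st}\cL e^{-st}:H^k(\cC_T)\longrightarrow
 H^{k-2}(\cC_T)\times H^{k-3/2}(\partial\cC_T).
\]
This is a holomorphic Fredholm family of index zero. By elliptic
regularity it has the same kernels and Jordan chains as $M_1(s)$.
Projecting onto spherical harmonics and using
Theorem~\ref{thm:floquet}, we find that the poles of $\cL(s)^{-1}$ in
$\re s>0$ are the points of $\Sigma+(2\pi i/T)\Z$. They are simple, and
the residue at $\sigma\in\Sigma$ takes values in $\cK_\sigma$. We
complexify in the proofs and take real parts at the end.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}
\item If $\delta>0$ and $\delta\notin\Sigma$, then $\cL$ is an
isomorphism from $e^{-\delta t}H^k(\cC)$ onto
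$e^{-\delta t}(H^{k-2}(\cC)\times H^{k-3/2}(\partial\cC))$.
\item Let $0<\delta<\mu$. If $y=\cO(e^{-\delta t})$ and
$\cL y=\cO(e^{-\mu t})$, then there are $\varphi_\sigma\in\cK_\sigma$
such that, for every $\mu'<\mu$,
\[
 y=\sum_{\sigma\in\Sigma,\ \sigma<\mu}e^{-\sigma t}\varphi_\sigma
 +\cO(e^{-\mu't}).
\]
\item If $F$ is a pair of terms of order $\mu>0$, then $\cL y=F$ has a
solution that is a term of order $\mu$. It is unique modulo
$e^{-\mu t}\cK_\mu$. If $\mu\notin\Sigma$ and $e^{\mu t}F$ is periodic,
then $e^{\mu t}y$ is periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\delta$ be the segment from $\delta-i\pi/T$ to $\delta+i\pi/T$,
and put
\[
 \hat y(s)(t,\theta)=\sum_{j\in\Z}e^{s(t+jT)}y(t+jT,\theta).
\]
By Parseval's identity, $y\mapsto\hat y$ is an isomorphism from
$e^{-\delta t}H^k(\cC)$ onto $L^2(I_\delta;H^k(\cC_T))$, and similarly
on the boundary. It conjugates $\cL$ to $\cL(s)$, whose inverse is
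bounded on $I_\delta$. This proves (i), with
\begin{equation}\label{eq:inverse}
 \cL^{-1}F=\frac T{2\pi i}\int_{I_\delta}e^{-st}\cL(s)^{-1}\hat F(s)\dd s .
\end{equation}

For (ii), multiply $y$ by a cutoff that equals $1$ for large $t$ and
vanishes for $t\leq t_0$. Then $F=\cL y$ has a transform that is
holomorphic in $\re s<\mu$. Take $\delta_1\in(0,\min\{\delta,1\})$. By
(i), $y$ is given by~\eqref{eq:inverse} with $\delta_1$ in place of
$\delta$. Move the segment to $I_{\mu_1}$, where $\mu'<\mu_1<\mu$ and
$[\mu_1,\mu)\cap\Sigma=\emptyset$. The integrand is
$2\pi i/T$-periodic in $s$, so the horizontal sides cancel. The
residues give the sum, and the new integral lies in
$e^{-\mu_1t}H^k(\cC)$ for every $k$.

For (iii), it suffices to treat $F=t^de^{-\mu t}F_0$ with $F_0$
periodic. A solution is the residue at $s=\mu$ of
\[
 (-1)^dd!\,(s-\mu)^{-d-1}e^{-st}\cL(s)^{-1}F_0 .
\]
For $d=0$ and $\mu\notin\Sigma$ it equals
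$e^{-\mu t}\cL(\mu)^{-1}F_0$. Uniqueness holds because the positive
exponents are simple in each degree.
\end{proof}

\subsection{Existence and realization of the expansion}
\label{subsec:expansion}

With $w=v+y$, equation~\eqref{eq:cylinder} reads $\cL y=\cN(y)$, where
\[
 \cN(y)=\Bigl(\cP(v+y),\ f(\tilde v+\tilde y)-f(\tilde v)
 -V\tilde y-\alpha e^{-t}h_g(e^{-t}\vartheta)(\tilde v+\tilde y)\Bigr).
\]
The function $f$ is smooth near the range of $\tilde v$, which is a
compact subset of $(0,\infty)$. Taylor's formula and~\eqref{eq:P} give
two properties.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item If $y,y'=\cO(e^{-\eta t})$ with $0<\eta\leq1$, and
$y-y'=\cO(e^{-\delta t})$, then
$\cN(y)-\cN(y')=\cO(e^{-(\delta+\eta)t})$.
\item If $Y=\sum y_\mu$ is a finite sum of terms with orders in
$\Lambda$, then $\cN(Y)=\sum_{\mu\in\Lambda,\,\mu\leq M}N_\mu
+\cO(e^{-Mt})$ for every $M$. Here $N_\mu$ is a pair of terms of order
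$\mu$ that depends only on the $y_{\mu'}$ with $\mu'\leq\mu-1$.
\end{enumerate}
A formal solution is a series with $\cL y_\mu=N_\mu$ for all
$\mu\in\Lambda$. By Lemma~\ref{lem:linear}(iii), these equations can be
solved successively, with the freedom described in the introduction.

We also note that a finite sum of terms that is $O(e^{-\delta t})$ has
no nonzero term of order less than $\delta$. This follows by evaluating
the sum at $t+jT$ and letting $j\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}\textup{(i)}]
Let $y=w-v$, and take $\delta_0$ from Proposition~\ref{prop:start}. We
claim that for each $j\geq2$ there is a finite sum $Y_j$ of terms with
orders in $\Lambda$ such that $y-Y_j=\cO(e^{-j\delta_0t/2})$. For $j=2$
take $Y_2=0$. Given $Y_j$, properties (N1) and (N2) give
\[
 \cL y=\cN(y)=F+\cO(e^{-(j+2)\delta_0t/2}),
\]
where $F$ is a finite sum of terms with orders in $\Lambda$. By
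Lemma~\ref{lem:linear}(iii), $F=\cL Y$ for a sum $Y$ of the same kind.
Now $y-Y=\cO(e^{-\delta_0t})$, and Lemma~\ref{lem:linear}(ii) applied
to $y-Y$ produces $Y_{j+1}$.

By the remark above, the terms of $Y_j$ of order less than
$j\delta_0/2$ are uniquely determined. They define a series
$\sum y_\mu$ with the required remainder estimate. Inserting it in
$\cL y=\cN(y)$ and comparing terms shows that it is a formal solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}\textup{(iii)}]
Choose $\delta>\max\{M,1\}$ with $\delta\notin\Sigma$, and let
$Y=\sum_{\mu\leq\delta+2}y_\mu$. Then $Y=\cO(e^{-t/2})$ and
$\cN(Y)-\cL Y=\cO(e^{-(\delta+1)t})$. Fix $k>n/2+2$ and a smooth
$\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. On
the closed unit ball of $e^{-\delta t}H^k(\cC)$, consider the map
\[
 z\longmapsto\cL^{-1}\bigl[\chi(t-t_1)\bigl(\cN(Y+z)-\cL Y\bigr)\bigr].
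\]
On unit intervals in $t\geq t_1$, the $H^k$ norm of $Y+z$ is at most
$Ce^{-t_1/2}$, and the coefficients of $\cP$ are $\cO(e^{-t})$. Since
$H^k$ is an algebra, the trace theorem and Lemma~\ref{lem:linear}(i)
show that the map has Lipschitz constant at most $Ce^{-t_1/2}$. The
image of $0$ has norm at most $Ce^{-t_1}$.

For large $t_1$ there is a fixed point $z$. The function $w=v+Y+z$ is
positive and solves~\eqref{eq:cylinder} for $t>t_1+1$. It is smooth by
elliptic regularity. The corresponding $U$ has a critical singularity
with the given model. Since $z=O(e^{-\delta t})$, its expansion has the
prescribed terms up to order $M$.
\end{proof}

\subsection{Unique continuation}\label{subsec:uc}

We use Regbaoui's Carleman estimate~\cite[Theorem~1.2]{Regbaoui}, in
the form stated in~\cite[Section~2]{LNW}. Let
$P=\sum a_{ij}\partial_{ij}$ have Lipschitz coefficients with
$a_{ij}(0)=\delta_{ij}$, and put
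$\phi_\gamma=\exp(\frac\gamma2\log^2|x|)$. For all large $\gamma$, and
all $D\in H^2$ with compact support in a small fixed punctured ball,
\begin{equation}\label{eq:carleman}
 \int\phi_\gamma^2|x|^{-n}\bigl(\gamma^3|D|^2+\gamma|x|^2|\nabla D|^2\bigr)
 \leq C\int\phi_\gamma^2|x|^{4-n}|PD|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}\textup{(ii)}]
Suppose that the two formal solutions differ, and let $\sigma$ be the
first order at which they do. By (N2), the difference of the two terms
of order $\sigma$ is annihilated by $\cL$. It therefore belongs to
$e^{-\sigma t}\cK_\sigma$, which gives the assertion.

It remains to show that $z=w_1-w_2$ vanishes if $z=\cO(e^{-Mt})$ for
every $M$. By~\eqref{eq:cylinder},
\[
 \cA z=\cP z,\qquad\partial_\nu z=q\tilde z,
\]
where $q(t,\vartheta)$ is bounded together with all its derivatives for
large $t$.

\medskip
\noindent\emph{Faster decay.}
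Let $\sigma\in\alpha+\frac12+\Z$ be large. Constants in this step do not
depend on $\sigma$. If $\re s=\sigma$ and $m=\alpha+\ell$, then
\begin{equation}\label{eq:large-symbol}
 |\Theta_m(s)|\geq2Q(\tfrac14)Q(\tfrac\sigma2)\geq C^{-1}\sigma^{1/2}.
\end{equation}
To see this, apply~\eqref{eq:Q} to the first line of~\eqref{eq:symbol}
when $m>\sigma$. When $m<\sigma$ use the second line, in which the
tangent has modulus one.

Put $t_\sigma=3\log\sigma$ and $\zeta=\chi(t-t_\sigma)z$, with $\chi$
as above. Set $X=e^{\sigma t}\zeta$ and $F=e^{\sigma t}\cA\zeta$. After
a Fourier transform in $t$ we have, with $s=\sigma+i\xi$,
\[
 (-\Delta_{\Sph^{n-1}_+}+\alpha^2-s^2)\widehat X=\widehat F,\qquad
 \partial_\nu\widehat X=\widehat{q\tilde X}.
\]
The Neumann eigenvalues of $-\Delta_{\Sph^{n-1}_+}+\alpha^2$ are
$(\alpha+j)^2$, $j\geq0$, and
$|(\alpha+j)^2-s^2|\geq(\alpha+j)/2$. Hence the Neumann resolvent is
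uniformly bounded from $L^2$ to $H^1$, and so to $L^2$ of the equator.
By duality, the solution of the homogeneous equation with Neumann data
in $L^2$ is uniformly bounded in $L^2(\Sph^{n-1}_+)$. Its trace is
obtained by dividing the component of degree $\ell$ of the data by
$\Theta_{\alpha+\ell}(s)$. Plancherel's theorem
and~\eqref{eq:large-symbol} give, in $L^2$ norms,
\[
 \|\tilde X\|\leq C\|F\|+C\sigma^{-1/2}\|\tilde X\|,\qquad
 \|X\|\leq C\|F\|+C\|\tilde X\| .
\]
Thus $\|X\|\leq C\|F\|$ for large $\sigma$.

Since $\cA X=F-2\sigma X_t+\sigma^2X$ and $\partial_\nu X=q\tilde X$,
the $H^2$ estimate for the Robin problem and interpolation give
\[
 \|X\|_{H^2}+\sigma\|X\|_{H^1}+\sigma^2\|X\|\leq C\sigma^2\|F\| .
\]
Now $\cA\zeta-\cP\zeta$ is bounded and supported in
$t_\sigma\leq t\leq t_\sigma+1$. The coefficients of $\cP$ are at most
$C\sigma^{-3}$ on the support of $\zeta$. It follows that
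\[
 \|F\|\leq C\sigma^{-1}\|F\|+Ce^{\sigma(t_\sigma+1)} .
\]
We conclude that the $L^2$ norm of $z$ on $\{t\geq t_\sigma+2\}$ is at
most $Ce^{-\sigma}$. Letting $\sigma$ vary and using local elliptic
estimates, we see that $z$ and its first two derivatives decay faster
than $e^{-\gamma t^2}$ for every $\gamma$.

\medskip
\noindent\emph{Vanishing.}
Choose $\psi=\eta(\beta)q(t,\vartheta)$, where $\eta$ vanishes near $0$
and $\eta(\pi/2)=0$, $\eta'(\pi/2)=1$. Regard $\psi$ as a function of
$x$, and put $D=e^{-\psi}(U_1-U_2)$. Then $\partial_nD=0$ on $x_n=0$,
and
\[
 \Bigl|\sum g^{ij}\partial_{ij}D\Bigr|
 \leq C\bigl(|x|^{-1}|\nabla D|+|x|^{-2}|D|\bigr).
\]
Extend $D$ and $g^{ij}$ evenly in $x_n$. Since $g^{in}=\delta_{in}$,
the same inequality holds in a punctured ball. The coefficients are
Lipschitz there, and $D$ is locally $H^2$.

Multiply $D$ by a cutoff that equals $1$ on $|x|\leq r_0$ and is
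supported in $|x|<2r_0$, with $r_0$ small. The decay proved above
allows us to apply~\eqref{eq:carleman} to the product. For large
$\gamma$ the lower-order terms are absorbed, and we obtain
\[
 \phi_\gamma(r_0/2)^2\int_{|x|<r_0/2}|D|^2\leq C\phi_\gamma(r_0)^2 .
\]
Letting $\gamma\to\infty$ gives $U_1=U_2$ near $0$. The difference
solves a linear elliptic equation with smooth coefficients in the open
half-ball. By ordinary unique continuation it vanishes identically.
\end{proof}

\subsection{The first-order term and sharpness}
\label{subsec:first-order}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By~\eqref{eq:laplacian}, the equation $\cL y_1=N_1$ says that $y_1$ is
the transform of a solution $\dot U$ of
\begin{equation}\label{eq:first-order}
 \begin{cases}
 \Delta\dot U=-2x_n\sum_{i,j<n}\II_{ij}(p)\partial_{ij}U_*
 +(n-1)h_g(p)\partial_nU_*,\\[2pt]
 -\partial_n\dot U+\alpha h_g(p)U_*=\frac n2U_*^{2/(n-2)}\dot U
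 \quad\text{on }x_n=0 .
 \end{cases}
\end{equation}
Since $U_*$ is harmonic,
\[
 \Delta Z=(n-1)\partial_nU_*-2x_n\sum_{i<n}\partial_{ii}U_* .
\]
On $x_n=0$ we have $Z=0$ and $\partial_nZ=\alpha U_*$. Thus $h_g(p)Z$
solves~\eqref{eq:first-order} when $\Pi=0$.

Regard $U_*$ as a function of $\varsigma=|\overline x|^2$ and $x_n$. As
$\Pi$ is trace free,
\[
 \sum_{i,j<n}\Pi_{ij}\partial_{ij}U_*
 =4\Pi(\overline x,\overline x)\,\partial_\varsigma^2U_* ,
\]
which has degree $2$ in $\vartheta$. By Theorem~\ref{thm:floquet},
$\cL(1)$ is invertible in degree $2$. This gives existence and
uniqueness of $W_\Pi$. The same theorem shows that $e^{-t}\cK_1$
consists exactly of the transforms of the fields $J_a$. By
Lemma~\ref{lem:linear}(iii),
\begin{equation}\label{eq:y1}
 \dot U=J_a+h_g(p)Z+W_\Pi
\end{equation}
for a unique $a$.

In particular $e^ty_1$ is periodic, and hence so is $e^{2t}N_2$. Since
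$2\notin\Sigma$, Lemma~\ref{lem:linear}(iii) shows that $e^{2t}y_2$ is
periodic. Theorem~\ref{thm:expansion}(i) with $M=2$ now gives
\[
 w-v=\cO(e^{-t}),\qquad w-v-y_1=\cO(e^{-2t}).
\]
The transform of $U_{*,a}-U_*-J_a$ is $\cO(e^{-2t})$. Returning to the
variable $x$, we obtain~\eqref{eq:rate1} and~\eqref{eq:rate2}.

\medskip
\noindent\emph{Proof of \textup{(i)}.}
The first assertion is contained in~\eqref{eq:rate2}. For any $a'$, the
relation $U=(1+o(|x|))U_{*,a'}$ is equivalent to
$J_{a-a'}+h_g(p)Z+W_\Pi=0$. The three summands have degrees $1$, $0$
and $2$ in $\vartheta$, so each must vanish.
By~\eqref{eq:degree-one}, the first vanishes only if $a'=a$. The
function $Z$ is positive for small $x_n/|x|>0$. If $W_\Pi=0$ and
$\Pi\neq0$, then $\partial_\varsigma^2U_*=0$ by~\eqref{eq:W}. The trace
of $U_*$ would then be affine in $|\overline x|^2$, whereas it is
unbounded at $0$. Thus the relation holds exactly when $\II(p)=0$ and
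$a'=a$.

\medskip
\noindent\emph{Proof of \textup{(ii)}.}
By~\eqref{eq:y1} and Theorem~\ref{thm:expansion}(iii), every $a$
occurs. If $a\neq0$, the preceding paragraph with $a'=0$ shows that
$U/U_*-1$ is not $o(|x|)$. For the second assertion, take
\[
 g=\dd x_n^2+(1+x_n^2)^2|\dd\overline x|^2,\qquad
 U=(1+x_n^2)^{-\alpha}U_*(\overline x,\arctan x_n).
\]
These are Fermi coordinates, and $\II=0$. In the variables
$(\overline x,\arctan x_n)$ the metric is $(1+x_n^2)^2$ times the
Euclidean one, so $U$ solves~\eqref{eq:main} by conformal covariance.
We have
\[
 U=U_*-\alpha x_n^2U_*-\tfrac13x_n^3\partial_nU_*+O(|x|^{4-\alpha}).
\]
Hence $a=0$, and the term of relative order $|x|^2$ is nonzero.

\medskip
\noindent\emph{Proof of \textup{(iii)}.}
Here $U$ and $U_{*,a}$ solve the same equation near $0$ and have the
same first-order term. By Theorem~\ref{thm:expansion}(ii), either they
coincide or their transforms differ by $e^{-\sigma t}\varphi$ to
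leading order, with $\sigma\in\Sigma\setminus\{1\}$. By
Theorem~\ref{thm:floquet}, the least element of $\Sigma\setminus\{1\}$
is $\sigma_*$. To see that it is attained, add a nonzero element of
$e^{-\sigma_*t}\cK_{\sigma_*}$ to the term of order $\sigma_*$ in the
expansion of $U_{*,a}$. Continue the recursion to obtain a formal
solution, and apply Theorem~\ref{thm:expansion}(iii) with
$M=\sigma_*$.
\end{proof}

\end{document}
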